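\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\bdd}{\partial}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}

\begin{document}

\title[The Goeritz group of a connected sum]{Generating the Goeritz group of a connected sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of Powell's conjecture, in every genus, for unstabilized Heegaard splittings of reducible $3$-manifolds in which every sphere separates. The Goeritz group is generated by those of the prime summands together with an explicit finite set of moves of Powell's kinds. For stabilized splittings, finite generation is also reduced to irreducible manifolds. The method applies to knotted surfaces in $S^3$ as well. Their prime decomposition is unique when no unknotted torus splits off, but it fails to be unique for a surface of genus four.
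\end{abstract}

\maketitle

\section{Introduction}

The {\em Goeritz group} $G(M,\Sigma)$ of a Heegaard splitting is the group of isotopy classes of orientation-preserving diffeomorphisms of $M$ that preserve each of the two handlebodies. For $S^3$, Goeritz \cite{Go} found generators in genus two, and Powell \cite{Po} proposed a finite list in every genus. Powell's argument was incomplete \cite{Sc1}. His list suffices in genus three \cite{FS1} and after a stabilization \cite{Sc4}, and Iguchi \cite{Ig2} has announced a general proof, which is not used here.

Minsky \cite{Gor} asked which splittings of other manifolds have finitely generated Goeritz groups. The group is finite when the Hempel distance is at least four \cite{Na,Jo}, and it is finitely generated for strongly irreducible splittings of hyperbolic and spherical manifolds \cite{Ig1}. For reducible manifolds, the known results cover genus two \cite{CK1}, the sum of a high distance splitting with the genus one splitting of $S^1\times S^2$ \cite{CKS}, and genus three splittings of a sum of two lens spaces \cite{CZ}. In the last of these papers, Chen and Zou ask whether finite generation passes from two splittings to their connected sum.

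Scharlemann \cite{Sc2} treated the once-stabilized splitting of a handlebody using two kinds of motion: the extra handle may travel as a whole, or one of its feet may travel while the other stays put. (He considers only diffeomorphisms isotopic to the identity. We use the full group, as Minsky does.) The corresponding motions for a connected sum are {\em pushes} of a summand and {\em eyeglass twists}. We show that they do the same job there, for any number of summands and in any genus. The moves are defined in Sections \ref{sect:sums}, \ref{sect:eye} and \ref{sect:powell}.

\begin{thm}\label{thm:main}
Let $M=M_1\#\c)))\#M_n$, $n\geq2$, where each $M_i$ is closed, oriented, irreducible and not $S^3$. Let $\Sigma$ be a Heegaard surface of genus $g$ for $M$.
\begin{enumerate}
\item Suppose $\Sigma=\Sigma_1\#\cdots\#\Sigma_n$ is unstabilized, where $\Sigma_i\subset M_i$ has genus $g_i$. Then $G(M,\Sigma)$ is generated by lifts of generators of the groups $G(M_i,\Sigma_i)$, together with $\sum_i(2g-2g_i+1)$ pushes, at most $n-1$ exchanges, and $\sum_{i\neq j}g_ig_j$ eyeglass twists.
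\item For arbitrary $\Sigma$, the group $G(M,\Sigma)$ is finitely generated provided that, up to diffeomorphism, only finitely many splittings of the $M_i$ occur as summands of $\Sigma$, and each of them has finitely generated Goeritz group.
\end{enumerate}
\end{thm}

Part (1) answers the question of Chen and Zou for unstabilized splittings of these manifolds. For a sum of lens spaces, its generators are of exactly the four kinds on Powell's list. In part (2), the first hypothesis holds automatically when the $M_i$ are atoroidal \cite{Li}.

\begin{cor}\label{cor:main}
The Goeritz group is finitely generated for
\begin{enumerate}
\item every connected sum of splittings of distance at least four;
\item every unstabilized splitting of a connected sum of spherical manifolds and non-Haken hyperbolic manifolds;
\item every splitting of genus at most $n+1$ of a connected sum of $n$ lens spaces.
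\end{enumerate}
\end{cor}

Here $S^3$ and $S^1\times S^2$ are not counted as lens spaces.

The proof does not need the two sides of the surface to be handlebodies, so it also applies to knotted surfaces in $S^3$. Tsukui \cite{Ts} showed that such a surface is a sum of prime surfaces and that the factors are unique in genus two. As far as we know, the general uniqueness question has remained open.

\begin{thm}\label{thm:surfaces}
\mbox{}
\begin{enumerate}
\item If a closed connected surface in $S^3$ has no unknotted torus as a summand, then its prime factors are unique. Its symmetry group is finitely generated whenever those of its prime factors are.
\item There is a surface of genus four in $S^3$, bounding a handlebody, that has two prime decompositions with different factors.
\end{enumerate}
\end{thm}

The main outside input is the uniqueness theorem for Haken spheres of Freedman and Scharlemann \cite{FS2}, which was also the starting point of \cite{CZ}. It connects any two positions of a sphere by moves drawn from an infinite supply. Proposition \ref{prop:eye} cuts that supply down to a finite one. It is modeled on the decomposition of eyeglass twists in $S^3$ found in \cite{FS1}.

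Our results have two limits. They say nothing new about Heegaard splittings of irreducible manifolds, and in particular nothing about Powell's original conjecture. They also exclude $S^1\times S^2$ summands.

\section{Summands and pushes}\label{sect:sums}

Everything is smooth. A {\em pair} $(M,F)$ consists of a closed connected oriented $3$-manifold $M$, in which every sphere separates, and a closed connected surface $F$ that divides $M$ into an {\em inside} $X$ and an {\em outside} $Y$, both irreducible. Heegaard surfaces of such manifolds are examples, and so are all closed connected surfaces in $S^3$. Diffeomorphisms of pairs preserve the orientation and the two sides, and $G(M,F)$ denotes the group of their isotopy classes. For a surface in $S^3$ this is its {\em symmetry group}.

A {\em standard ball} is a small ball that meets $F$ in an equatorial disk. Any two ordered collections of $k$ disjoint standard balls are isotopic. So the connected sum of pairs, formed along standard balls, is well defined, commutative and associative. We count a pair as a summand of itself.

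A {\em reducing curve} is an essential simple closed curve $c\subset F$ that bounds a disk on each side. The disks are unique up to isotopy because $X$ and $Y$ are irreducible. Their union is a sphere $S_c$, which expresses $(M,F)$ as a sum $(M',F')\#(M'',F'')$ of pairs of smaller genus.

\begin{defin}
A pair is {\em trivial} if it is a Heegaard splitting of $S^3$, and {\em unstabilized} if it has no trivial summand of positive genus. A reducing curve is a {\em Haken curve} if neither of its two summands is trivial. A nontrivial pair without Haken curves is {\em indecomposable}. A pair of positive genus without reducing curves is {\em prime}.
\end{defin}

By Waldhausen's theorem \cite{Wa}, a trivial pair is a sum of unknotted tori and so is determined by its genus. By Haken's lemma \cite{Ha}, a Heegaard splitting is indecomposable exactly when $M$ is irreducible and not $S^3$. In an unstabilized pair, every reducing curve is a Haken curve.

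Two disjoint non-isotopic reducing curves $c,c'$ cut $(M,F)$ into three summands arranged in a row. Because collections of standard balls are unique, the diffeomorphism types of these three summands determine the $G(M,F)$-orbit of the ordered pair $(c,c')$. The same holds for a single curve and its two summands.

Let $B$ be a standard ball in $(M',F')$. The space of embeddings of $B$ as a standard ball is homotopy equivalent to the unit tangent bundle $UF'$. Isotopy extension therefore gives an exact sequence
\begin{equation}\label{eq:birman}
\pi_1(UF')\longrightarrow G(M',F'\ \mathrm{rel}\ B)\longrightarrow G(M',F')\longrightarrow 1 .
\end{equation}
Extension by the identity maps the middle group into $G(M,F)$. An element of $G(M,F)$ obtained in this way from a preimage of $\phi\in G(M',F')$ is a {\em lift} of $\phi$. The elements that come from $\pi_1(UF')$ are the {\em pushes} of $F''$ around $F'$. If $F'$ has genus $g'$, they are generated by $2g'+1$ elements.

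Write $G_c$ for the stabilizer in $G(M,F)$ of the isotopy class of $c$. The next lemma is essentially \cite[Theorem 1.3]{CZ}.

\begin{lemma}\label{lemma:stab}
The subgroup of $G_c$ that preserves each side of $c$ has index at most two. It is generated by the pushes of each summand around the other, together with lifts of any generating sets of $G(M',F')$ and $G(M'',F'')$.
\end{lemma}

\begin{proof}
Since the two disks are unique, an element of this subgroup can be isotoped to preserve $S_c$. It then preserves the orientation and the two hemispheres of $S_c$, so a further isotopy makes it the identity near $S_c$. It is now a product of two diffeomorphisms, one supported on each side. Apply \eqref{eq:birman} to both.
\end{proof}

\section{Eyeglass twists across a sphere}\label{sect:eye}

Following \cite{FS1}, an {\em eyeglass} consists of two {\em lenses} and a {\em bridge}. The lenses are disks in $X$ and in $Y$ with disjoint boundaries $a$ and $b$. The bridge is an arc in $F$ from $a$ to $b$ whose interior misses both curves. The curves $a$ and $b$, with their band sum $d$ along the bridge, bound a pair of pants. An {\em eyeglass twist} is a diffeomorphism of $(M,F)$, supported near the eyeglass, whose restriction to $F$ is
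$$(T_aT_bT_d^{-1})^{\pm1},$$
where $T$ denotes a Dehn twist. The eyeglass lies {\em across} a reducing curve $c$ if its lenses miss $S_c$ and its bridge crosses $c$ exactly once.

A {\em full system} for $X$ is a finite collection of disjoint properly embedded disks such that cutting along them leaves a manifold with incompressible boundary. Sphere boundary components are allowed. Repeated compression always produces a full system, and for a handlebody any complete set of meridian disks is one.

Let $(M',F')$ be a pair of positive genus with inside $X'$. Remove the interior of a disk $D\subset F'$ to get a surface $R'$, and fix $y\in\bdd R'$. A {\em lasso} is a simple closed curve in the interior of $R'$, together with an embedded arc, its {\em tether}, that runs from $y$ to the curve and meets it only at the end. A lasso determines an element of $\pi_1(R',y)$ up to inversion, which we call its {\em loop}. Let $\Pi$ be the kernel of the map $\Mod(R')\to\Mod(F')$ of mapping class groups. It consists of the restrictions of pushes.

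Let $L\subset\pi_1(R',y)$ be a subgroup that is $\Pi$-invariant and contains the class of $\bdd R'$. We say that $L$ {\em catches} a curve $a\subset F'$ if it contains the loop of every lasso whose curve is isotopic to $a$ in the closed surface $F'$.

\begin{lemma}\label{lemma:lasso}
For such a subgroup $L$:
\begin{enumerate}
\item If $L$ contains the loop of one lasso, then it catches the curve of that lasso.
\item If $L$ catches the boundary of each disk in a full system $\calD$ for $X'$, then it catches every curve that bounds a disk in $X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The loop of a lasso on an inessential curve of $F'$ is trivial or is the boundary class. So inessential curves are always caught.

(1) Co-orient the curve of each lasso toward its tether. Suppose two lassos have co-oriented curves that are isotopic in $F'$. Isotope one curve onto the other. Then shrink each copy of $D$ along its tether, and slide the first copy along the curve onto the second. This gives a diffeomorphism of $F'$ that is isotopic to the identity, fixes $D$, and carries one lasso to the other. Hence the two loops lie in the same $\Pi$-orbit, up to inversion.

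To reverse the co-orientation, take two parallel copies of the curve with $D$ in the annulus between them. Lassos on the two copies, tethered inside this annulus, have opposite co-orientations, and the product of their loops is the boundary class. So if one loop lies in $L$, the other does too.

(2) Suppose three curves bound a pair of pants in $F'$ and two of them are caught. Isotope the pants to contain $D$ and choose tethers inside it. The product of the three loops is then the boundary class, so by (1) the third curve is caught. Call this the {\em pants rule}.

Let $a$ bound a disk $E\subset X'$ transverse to $\calD$. By exchanging innermost disks we may assume that $E\cap\calD$ contains no circles. We induct on $|a\cap\bdd\calD|$. If this number is positive, boundary-compress $E$ along an outermost subdisk of $\calD$. The result is two disks whose boundaries meet $\bdd\calD$ in fewer points and cobound a pair of pants with $a$. By induction and the pants rule, $a$ is caught.

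If $a$ misses $\calD$, then $E$ lies in $X'$ cut along $\calD$. So $a$ bounds a disk $\Delta$ in the boundary of the cut-open manifold. Suppose $\Delta$ contains $k$ scars of disks of $\calD$. If $k\leq1$, then $a$ is inessential or is isotopic to a curve of $\bdd\calD$. If $k\geq2$, divide the scars between two smaller disks in $\Delta$, and apply the pants rule and induction on $k$.
\end{proof}

The lemma holds equally for the outside of a pair.

Now let $c$ split $(M,F)$ into $(M',F')$ and $(M'',F'')$. Choose full systems for the four sides $X',Y',X'',Y''$, disjoint from the summing balls. For each disk of the system for $X'$ and each disk of the system for $Y''$, choose one eyeglass across $c$ that has these two lenses. Do the same for $X''$ and $Y'$. Call the resulting finite set of twists a {\em basic set} for $c$.

\begin{prop}\label{prop:eye}
The subgroup $K$ generated by $G_c$ and a basic set for $c$ contains every eyeglass twist across $c$.
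\end{prop}

\begin{proof}
Let $R'$ and $R''$ be the two sides of $c$ in $F$, and fix $y\in c$. By symmetry it is enough to treat eyeglasses with one lens in $X'$ and the other in $Y''$. We may assume the bridge crosses $c$ at $y$. The eyeglass then consists of a lasso $\alpha$ in $R'$ and a lasso $\beta$ in $R''$. Denote its twist by $\theta(\alpha,\beta)$.

Fix $\beta$, and let $b$ be its curve. Form a subsurface $Z\subset F$ by adding to $R'$ a band along the tether of $\beta$ and a collar on that side of $b$. Then $b$ is a boundary component of $Z$. Cap it with a disk centered at a point $x$ to get a surface $\hat Z$. The tether identifies $\pi_1(\hat Z,x)$ with $\pi_1(R',y)$.

Let $Q$ be the kernel of $\Mod(Z)\to\Mod(\hat Z)$. The Birman exact sequence \cite[Section 4.2]{FM} gives a surjection
$$\rho:Q\to\pi_1(R',y),\qquad \ker\rho=\langle T_b\rangle .$$
The restriction $T_aT_bT_d^{-1}$ of $\theta(\alpha,\beta)$ lies in $Q$, and $\rho$ takes it to the loop of $\alpha$, up to inversion.

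Consider the elements of $Q$ whose image in $\Mod(F)$ is the restriction of an element of $K$. They form a subgroup. Let $L_\beta$ be its image under $\rho$. We claim that
\begin{equation}\label{eq:criterion}
\theta(\alpha,\beta)\in K\iff\text{the loop of $\alpha$ lies in $L_\beta$.}
\end{equation}
The forward implication is immediate. Conversely, if the loop lies in $L_\beta$, then there is $k\in K$ such that $k^{-1}\theta(\alpha,\beta)$ restricts on $F$ to a power of $T_b$. This element of $G(M,F)$ fixes $c$, so it lies in $G_c\subset K$. This proves \eqref{eq:criterion}.

Each element of $\Pi$ is the restriction of a push, which lies in $K$. Conjugation by it acts on $Q$ compatibly with its action on $\pi_1(R',y)$, so $L_\beta$ is $\Pi$-invariant. If the curve of $\alpha$ is parallel to $c$, then $\theta(\alpha,\beta)$ fixes $c$, so $L_\beta$ contains the boundary class. Thus Lemma \ref{lemma:lasso} applies to $L_\beta$. Reversing the roles of the two sides gives subgroups $L_\alpha\subset\pi_1(R'',y)$ with the same properties.

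Let $a_1,a_2,\dots$ and $b_1,b_2,\dots$ be the boundary curves of the full systems for $X'$ and $Y''$. Let $(\alpha_{ij},\beta_{ij})$ be the chosen eyeglass with lenses bounded by $a_i$ and $b_j$. We use \eqref{eq:criterion} and Lemma \ref{lemma:lasso} three times.

First, part (1) of the lemma, applied to $L_{\alpha_{ij}}$, shows that $\theta(\alpha_{ij},\beta)\in K$ for every lasso $\beta$ on $b_j$. Second, for each such $\beta$ the group $L_\beta$ therefore catches every $a_i$. By part (2), $\theta(\alpha,\beta)\in K$ for every lasso $\alpha$ whose curve bounds a disk in $X'$. Third, for each such $\alpha$ the group $L_\alpha$ now catches every $b_j$. By part (2) again, $\theta(\alpha,\beta)\in K$ for every lasso $\beta$ whose curve bounds a disk in $Y''$.
\end{proof}

\section{Moving between Haken curves}\label{sect:graph}

We use Scharlemann's strong Haken theorem \cite{Sc3} and the uniqueness theorem of Freedman and Scharlemann \cite{FS2} in the following form.

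\begin{thm}\label{thm:FS}
Let $F$ be a Heegaard surface for a compact orientable $3$-manifold $N$ that has no spherical boundary components and in which every sphere separates.
\begin{enumerate}
\item Any finite collection of disjoint spheres in $N$ can be isotoped so that each sphere meets $F$ in at most one circle.
\item If two isotopic spheres each meet $F$ in one circle, then one is obtained from the other by a finite sequence of the following moves:
\begin{itemize}
\item an isotopy through spheres that meet $F$ in one circle;
\item a {\em bubble move}, that is, a tube sum along an arc in $F$ with a disjoint sphere that meets $F$ in one circle and bounds a ball;
\item an eyeglass twist across the current sphere.
\end{itemize}
\end{enumerate}
\end{thm}

Let $\calH$ be the graph whose vertices are the isotopy classes of Haken curves of a pair $(M,F)$. Two vertices $c,c'$ are joined by an edge if they are disjoint, or if $c'=\theta(c)$ for some eyeglass twist $\theta$ across $c$. The second relation is symmetric, because $\theta$ is also the twist along the image under $\theta$ of its own eyeglass, and that image lies across $c'$.

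\begin{prop}\label{prop:connected}
If $\calH$ is nonempty, then it is connected.
\end{prop}

\begin{proof}
Choose full systems for $X$ and $Y$. Take a regular neighborhood of their union with $F$, and fill in its spherical boundary components with the balls they bound in $X$ or $Y$. The result is a manifold $N\subset M$ for which $F$ is a Heegaard surface, and Theorem \ref{thm:FS} applies to it. For a Heegaard pair, $N=M$.

Each component of $\bdd N$ is incompressible in the side, $X$ or $Y$, that contains it. Hence for every reducing curve $c$ we may take $S_c\subset N$.

If $S_c$ bounds a ball in $N$, then $F$ cuts that ball into two handlebodies, so one summand is trivial. Conversely, suppose one summand is trivial. Its two handlebodies contain no closed incompressible surface, so the corresponding ball misses $\bdd N$ and lies in $N$. Thus $c$ is a Haken curve exactly when $S_c$ is essential in $N$. Also, compression bodies are irreducible, so an essential sphere that meets $F$ in at most one circle is $S_c$ for some Haken curve $c$.

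A bubble move replaces a Haken curve by a disjoint one. So by Theorem \ref{thm:FS}(2), Haken curves whose spheres are isotopic in $N$ lie in the same component of $\calH$. By Theorem \ref{thm:FS}(1), any two disjoint essential spheres are isotopic to the spheres of two disjoint Haken curves.

It remains to join any two essential spheres $S,S'$ by a chain of essential spheres in which consecutive ones are disjoint. Surger $S$ along an innermost disk of $S'$. At least one of the two resulting spheres is essential. It is disjoint from $S$ and meets $S'$ in fewer circles, so induction finishes the proof.
\end{proof}

For Heegaard splittings of closed manifolds, the next statement is due to Bachman \cite{Ba}.

\begin{cor}\label{cor:unique}
An unstabilized pair has a unique collection of prime factors, counted with multiplicity.
\end{cor}

\begin{proof}
Induct on the genus, and assume the pair is not prime. For a reducing curve $c$, let $m(c)$ be the combined collection of prime factors of its two summands. This is well defined by induction, and every prime decomposition has the form $m(c)$ for some $c$.

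If $c$ and $c'$ are disjoint and not isotopic, then $m(c)$ and $m(c')$ both consist of the prime factors of the three summands that they cut out. If $c'=\theta(c)$, then the two curves have diffeomorphic summands. So $m$ is constant on the connected graph $\calH$.
\end{proof}

\begin{thm}\label{thm:fg}
Suppose a nontrivial pair $(M,F)$ has only finitely many indecomposable summands up to diffeomorphism, and that the group of each is finitely generated. Then $G=G(M,F)$ is finitely generated.
\end{thm}

\begin{proof}
Induct on the genus $g$. There is nothing to prove if the pair is indecomposable, so assume $\calH$ is nonempty. The two summands of a Haken curve $c$ satisfy the hypothesis and have smaller genus. Hence $G_c$ is finitely generated, by induction and Lemma \ref{lemma:stab}.

Every summand of $(M,F)$ is either trivial of genus at most $g$, or a sum of at most $g$ indecomposable summands. So there are only finitely many summands up to diffeomorphism. By Section \ref{sect:sums}, $G$ has finitely many orbits of Haken curves and finitely many orbits of ordered pairs of disjoint Haken curves.

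Let $\calC$ contain one curve from each orbit of Haken curves. Let $K$ be the subgroup generated by the following elements, for each $c\in\calC$:
\begin{itemize}
\item a finite generating set of $G_c$;
\item a basic set of eyeglass twists for $c$;
\item for one curve $c'$ in each $G_c$-orbit of Haken curves disjoint from $c$, an element of $G$ that carries a curve of $\calC$ to $c'$.
\end{itemize}
This list is finite. By Proposition \ref{prop:eye}, $K$ contains every eyeglass twist across a curve of $\calC$. So every neighbor of a vertex of $\calC$ lies in $K\calC$, and therefore so does every neighbor of a vertex of $K\calC$. By Proposition \ref{prop:connected}, $K\calC$ contains every vertex.

Let $\phi\in G$ and $c\in\calC$. Then $\phi(c)=k(c')$ for some $k\in K$ and $c'\in\calC$. The curves $c$ and $c'$ lie in the same orbit, so they are equal. Hence $\phi\in kG_c\subset K$.
\end{proof}

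This proves Theorem \ref{thm:main}(2). Together with Corollary \ref{cor:unique}, it also proves Theorem \ref{thm:surfaces}(1), since the indecomposable summands of an unstabilized pair are its prime factors.

\section{Connection to Powell's generators}\label{sect:powell}

For an unstabilized pair the generators can be listed. Let $(M_i,F_i)$, $1\leq i\leq n$, be the prime factors, with $n\geq 2$. Build $(M,F)$ by removing $n$ standard balls from $(S^3,S^2)$ and gluing in the punctured factors along spheres $S_i$. What remains of $S^2$ is a planar surface $P\subset F$ with boundary curves $c_i=S_i\cap F$. Choose full systems for the sides $X_i$ and $Y_i$ of each factor. Consider the following elements.
\begin{enumerate}
\item[(a)] For each $i$, lifts of a generating set of $G(M_i,F_i)$.
\item[(b)] For each $i$, generators for the pushes of $F_i$ around the sum of the other factors.
\item[(c)] {\em Exchanges.} Each preserves $\bigcup S_i$ and transposes two diffeomorphic factors. We take enough of them, at most $n-1$, to generate all permutations of the factors that preserve diffeomorphism type.
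\item[(d)] For each $i\neq j$, each disk of the system for $X_i$ and each disk of the system for $Y_j$, one eyeglass twist with these lenses whose bridge meets $P$ in a single arc.
\end{enumerate}

\begin{thm}\label{thm:explicit}
However these choices are made, the elements {\rm(a)--(d)} generate $G=G(M,F)$.
\end{thm}

\begin{proof}
Let $K$ be the subgroup they generate. We induct on $n$. When $n=1$ the list reduces to (a), and there is nothing to prove.

Let $\calC$ be the set of curves in $P$ that divide the $c_i$ into two nonempty sets. They are reducing curves. If $I$ is the set of indices on one side of such a curve, write $F_I$ for the corresponding summand.

{\em Step 1: $K$ contains the stabilizer $J$ of $\bigcup S_i$.} Consider a loop of configurations of several standard balls on a surface in which each ball returns to its own place. By the Fadell--Neuwirth fibrations, it is a product of loops in each of which only one ball moves. Hence, for any curve of $\calC$, a push of either summand around the other is a product of elements of type (b). The same holds for a diffeomorphism supported in the central punctured $S^3$, because $G(S^3,S^2)$ is trivial. By \eqref{eq:birman}, $K$ then contains every element supported in a punctured factor. These elements and the exchanges generate $J$.

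{\em Step 2: $G_c\subset K$ for each $c\in\calC$.} Let $I$ be the set of indices on one side of $c$. We choose generators (a)--(d) for $F_I$ whose lifts lie in $K$. Those of types (a) and (c) can be lifted into $J$. Those of type (b) can be represented by loops that avoid the summing ball, so they lift to pushes of single factors in $F$. For type (d), pure braids act transitively on arcs in $P$ from $c_i$ to $c_j$. So each of our chosen twists with $i,j\in I$ is conjugate, by an element of $J$, to a twist that has the same lenses and lies on the $I$ side of $c$. We use these conjugates.

By induction, Step 1 and Lemma \ref{lemma:stab}, $K$ contains every element of $G_c$ that preserves the sides of $c$. If some element swaps the sides, then the two sides have the same prime factors by Corollary \ref{cor:unique}. In that case an element of $J$ also preserves $c$ and swaps its sides.

{\em Step 3: $K$ contains every eyeglass twist across each $c\in\calC$.} For $|I|\geq2$, a full system for the inside of $F_I$ is given by the systems for the $X_i$ together with the disks $S_i\cap X$, for $i\in I$. The same holds for the outside. A twist with a lens bounded by some $c_i$ fixes $c_i$, so it lies in $K$ by Step 2. For any other pair of lenses on opposite sides of $c$, conjugate the chosen twist of type (d) by a pure braid so that its bridge crosses $c$ once. Thus $K$ contains a basic set for $c$, and Proposition \ref{prop:eye} applies.

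{\em Step 4: $K=G$.} Let $c\in\calC$, and let $c'$ be a different reducing curve disjoint from $c$. By Corollary \ref{cor:unique}, there is a curve $c''\in\calC$, disjoint from $c$, such that $(c,c'')$ and $(c,c')$ cut out the same three summands. So $c'\in G_c\,c''\subset K\calC$. By this and Step 3, $K\calC$ is closed under adjacency in $\calH$, so it contains every vertex.

Given $\phi\in G$, write $\phi(c_1)=k(c)$ with $k\in K$ and $c\in\calC$. One side of $c$ is a copy of the prime pair $(M_1,F_1)$. So $c$ is parallel to some $c_j$ whose factor is diffeomorphic to the first, and therefore $c\in Jc_1$. Hence $\phi\in KG_{c_1}=K$.
\end{proof}

For a Heegaard splitting, take complete sets of meridian disks as the full systems. Counting the elements (b)--(d) then gives Theorem \ref{thm:main}(1).

The group of the genus one splitting of a lens space has order two. So for the minimal genus splitting of a sum of lens spaces, the generators turn a summand half way around, push a summand, exchange two summands, or twist along an eyeglass. These are the four kinds of move in \cite{Po}, as described in \cite{FS1}.

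\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) A sum of unstabilized splittings is unstabilized \cite{Ba,QS}, and each summand has finite Goeritz group \cite{Jo}. Apply Theorem \ref{thm:main}(1).

(2) By Haken's lemma the splitting is a sum of splittings of the prime factors, and these are unstabilized. Each has genus one or is strongly irreducible \cite{CG}. So each has finitely generated Goeritz group \cite{Ig1}, and Theorem \ref{thm:main}(1) applies.

(3) Heegaard genus is additive, so a splitting of one of the lens spaces that occurs as a summand has genus at most two. There are finitely many such splittings \cite{BO}, and their Goeritz groups are finitely presented \cite{CK2}. Apply Theorem \ref{thm:main}(2).
\end{proof}

\section{Connection to knotted surfaces}\label{sect:surfaces}

It remains to prove Theorem \ref{thm:surfaces}(2). The idea is to hide two different Heegaard splittings of a knot exterior inside two surfaces in $S^3$. Below, $\eta$ denotes a regular neighborhood and $T$ denotes the unknotted torus.

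Let $\kappa$ be the two-bridge knot whose double branched cover is the lens space $L(7,2)$. Put $U=\eta(\kappa)$, and let $E$ be the exterior of $\kappa$. Let $t_1,t_2\subset E$ be the upper and lower tunnels. Each $E-\eta(t_i)$ is a handlebody of genus two. The manifold $E-\eta(t_1\cup t_2)$ is the product of a four-holed sphere with an interval, so it is a handlebody of genus three. The tunnels are known to be inequivalent \cite{MS}. We need this fact up to homotopy.

\begin{lemma}\label{lemma:tunnels}
No diffeomorphism of $E$ carries $t_1$ to an arc that is properly homotopic to $t_2$.
\end{lemma}

\begin{proof}
Extend a proper arc $t\subset E$ radially to $\kappa$. Its preimage in $L(7,2)$ is a closed curve. Up to sign, the homology class of this curve depends only on the proper homotopy class of $t$. A diffeomorphism of $E$ extends to $(S^3,\kappa)$ by \cite{GL} and lifts to the cover. So it preserves the self-linking of this class up to sign. The two tunnels lift to the cores of the two Heegaard solid tori, whose self-linkings in $\mathbb Q/\mathbb Z$ are $\pm2/7$ and $\pm4/7$. These are different.
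\end{proof}

By \cite{My} there is a proper arc $e\subset U$ such that $Y_0=U-\eta(e)$ is irreducible with incompressible boundary. Choose its ends away from the ends of the tunnels. The complement of $Y_0$ in $S^3$ is $E^+=E\cup\eta(e)$. For $i=1,2$, put
$$Y_i=Y_0\cup\eta(t_i),\qquad X_i=(E-\eta(t_i))\cup\eta(e),\qquad F_i=\bdd X_i=\bdd Y_i .$$
Each $X_i$ is a handlebody of genus three. Neither $Y_i$ nor $E^+$ is a handlebody.

Each of $Y_1$, $Y_2$ and $E^+$ is obtained by attaching a single $1$-handle to an irreducible manifold with connected incompressible boundary. We use the usual description of the disks in such a manifold, which follows by outermost arc surgery. Up to isotopy, the cocore of the handle is the only non-separating essential disk. Every separating essential disk cuts off a solid torus that contains the cocore.

\begin{proof}[Proof of Theorem \ref{thm:surfaces}(2)]
We show that $F_1\#T$ and $F_2\#T$ are isotopic, that $F_1$ and $F_2$ are prime, and that no diffeomorphism of $S^3$ carries $F_1$ to $F_2$.

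Let $F$ be the boundary of $Y_0\cup\eta(t_1\cup t_2)$. It has genus four and bounds a handlebody. The arc $t_2$ lies in the handlebody $E-\eta(t_1)$ and has handlebody complement there, so it is boundary-parallel \cite{ST}. The parallel arc can be chosen to avoid the feet of $\eta(e)$. Hence $F=F_1\#T$. By symmetry, $F=F_2\#T$.

Suppose $F_i$ has a reducing curve $c$. The disk $S_c\cap Y_i$ cuts $Y_i$ into a solid torus and a piece $Y'$ isotopic to $Y_0$. The complement of $Y'$ in $S^3$ is a piece of the handlebody $X_i$ with a ball attached along a disk, so it is a handlebody. But it is also diffeomorphic to $E^+$. This contradiction shows that $F_i$ is prime.

Finally, suppose a diffeomorphism $h$ of $S^3$, of either orientation, carries $F_1$ to $F_2$. Since $X_i$ is a handlebody and $Y_i$ is not, $h(Y_1)=Y_2$. By uniqueness of the cocores, we may assume that $h(Y_0)=Y_0$ and $h(t_1)=t_2$. Then $h$ preserves $E^+$. By uniqueness of the cocore of $\eta(e)$, the restriction $h|E^+$ is isotopic to a diffeomorphism $h'$ that preserves $E$. So $h'(t_1)$ and $t_2$ are arcs in $E$ that are properly isotopic in $E^+$.

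Extend the identity of $E$ to a map $(E^+,\bdd E^+)\to(E,\bdd E)$ by sending the handle $\eta(e)$ into $\bdd E$. Composing the isotopy with this map shows that $h'(t_1)$ and $t_2$ are properly homotopic in $E$. This contradicts Lemma \ref{lemma:tunnels}.
\end{proof}

\end{document}
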